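# A short proof of the intersection principle for mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Payne proved that two distinct mean curvature flows of hypersurfaces in $\mathbb R^{n+1}$, one of them closed, meet in a set of finite $\mathcal H^{n-1}$-measure at positive times, and separate at once if this measure is ever zero. We give a short, self-contained proof. The intersection is the zero set of a single solution of a linear heat equation on the closed hypersurface, and one elementary energy inequality shows that this solution vanishes only to finite order. The proof works in every Riemannian ambient manifold.

## 1. Introduction

Let $n\ge1$. A *mean curvature flow* is a smooth map $F:M^n\times[0,T)\to\mathbb R^{n+1}$ such that each $F(\cdot,t)$ is an embedding and $\partial_tF=\vec H$. We write $M_t=F(M,t)$. The flow is *proper* if $(p,t)\mapsto(F(p,t),t)$ is a proper map into $\mathbb R^{n+1}\times[0,T)$. This is implied by the properness assumption of [LP]. No curvature bounds are assumed.

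**Theorem 1** (Lee–Payne [LP, Theorem 1.1]). *Let $M\ne N$ be connected, smooth, properly embedded hypersurfaces in $\mathbb R^{n+1}$, at least one of them closed. Let $M_t$ and $N_t$, $t\in[0,T)$, be proper mean curvature flows starting from them, and put $Z_t=M_t\cap N_t$. Then:*

1. *$\mathcal H^{n-1}(Z_t)<\infty$ for all $t\in(0,T)$.*
2. *If $\mathcal H^{n-1}(Z_s)=0$ for some $s\in[0,T)$, then $Z_t=\emptyset$ for all $t\in(s,T)$.*
3. *The Hausdorff dimension of $Z_t$ is non-increasing on $[0,T)$.*
4. *There is $t_0\in[0,T]$ such that $0<\mathcal H^{n-1}(Z_t)<\infty$ for $t\in(0,t_0)$ and $Z_t=\emptyset$ for $t\in(t_0,T)$.*

### Previous results

The case of curves is due to Angenent [An], and the rotationally symmetric case to Altschuler–Angenent–Giga [AAG]. To my knowledge, the only proof of the general case is that of [LP]. It compares the flows as local graphs and relies on five outside results:

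- the nodal set estimate of Huang–Jiang [HJ], whose proof uses quantitative uniqueness of tangent maps, cone splitting and neck regions;
- spatial real analyticity of mean curvature flow;
- H. Huang's backward uniqueness theorem for mean curvature flow [Hu];
- the interior estimates of Ecker–Huisken [EH];
- the avoidance principle, extended to touching hypersurfaces by perturbation and continuous dependence on initial data.

### What is new

The proof below uses none of these five results. Beyond calculus on manifolds, it needs only the area formula and the linear strong maximum principle. There are two simplifications.

First, we restrict a defining function of $N_t$ to the closed hypersurface $M_t$. The restriction solves a linear equation on *all* of $M$, whatever the relative position of the flows (Proposition 2). This removes the patching of local comparisons, the perturbation argument and all special treatment of noncompact $N$.

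Second, finiteness of the measure requires only finite order of vanishing and Rolle's theorem. One inequality (Lemma 5) gives both backward uniqueness and, through a short bootstrap, finite order of vanishing.

We also show that Theorem 1 holds in any Riemannian manifold (Section 6). Lee and Payne expected this under bounded geometry assumptions, which turn out to be unnecessary.

### Credit and scope

The scheme "measure zero, hence one sign, hence separation" is that of [HJ, LP]. Restricting ambient functions to a flow is classical for comparison with planes and spheres. Lemma 4 collects two known facts; see [Bä] for (a) and [HJ, Lemma 7.5] for (b). Lemma 5 is the Dirichlet quotient computation of Agmon–Nirenberg [AN], used for geometric flows in [Ko]. The Gaussian weight in Lemma 7 comes from Poon [Po] and Chen [Ch], and the use of normal coordinates follows the elliptic theory [GL]. The conclusion of Lemma 7 is known for rougher coefficients by Carleman estimates; see [EFV]. All these statements are proved in full below.

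We do not recover the quantitative bounds of [HJ], which Theorem 1 does not assert. Nor do we treat the separate theorems of [LP] on immersed and weak flows.

## 2. Proof of Theorem 1

Consider the equation

$$u_t=\Delta_{g_t}u+\langle b,\nabla u\rangle+cu\qquad\text{on }M\times[0,T),\tag{1}$$

where $M$ is a closed connected $n$-manifold, and the metrics $g_t$, the vector field $b$ and the functions $c,u$ are smooth on $M\times[0,T)$.

The *strong maximum principle* [PW, Chapter 3] says that if $u(\cdot,s)\ge0$ and $u(\cdot,s)\not\equiv0$, then $u>0$ on $M\times(s,T)$. No sign condition on $c$ is needed.

Call a smooth function *flat* at a point if it vanishes there together with all its derivatives. The next three statements are proved in Sections 3–5.

**Proposition 2.** *In Theorem 1, suppose that $M$ is closed, with flow $F$ and induced metrics $g_t$. Then there are smooth $b,c$ and a smooth solution $u$ of (1) such that $u(p,t)=0$ if and only if $F(p,t)\in N_t$.*

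**Proposition 3.** *If $u$ solves (1) and $u(\cdot,0)\not\equiv0$, then $u(\cdot,t)$ is nowhere flat for each $t\in(0,T)$.*

**Lemma 4.** *Let $h$ be a smooth function on a closed connected Riemannian $n$-manifold, with zero set $Z$.*

*(a) If $h$ is nowhere flat, then $\mathcal H^{n-1}(Z)<\infty$.*

*(b) If $\mathcal H^{n-1}(Z)=0$, then $h\ge0$ everywhere or $h\le0$ everywhere.*

*Proof of Theorem 1.* We may assume that $M$ is closed. Take $u$ from Proposition 2. The bi-Lipschitz embedding $F(\cdot,t)$ identifies the zero set of $u(\cdot,t)$ with $Z_t$.

If $u(\cdot,0)\equiv0$, then $M$ is an open and closed subset of $N$, so $M=N$. Hence $u(\cdot,0)\not\equiv0$, and assertion 1 follows from Proposition 3 and Lemma 4(a).

If $\mathcal H^{n-1}(Z_s)=0$, then $u(\cdot,s)\not\equiv0$, and $u(\cdot,s)$ has one sign by Lemma 4(b). The strong maximum principle, applied to $u$ or $-u$, gives assertion 2.

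Let $s<t$ and suppose that $Z_t\neq\emptyset$. Assertions 1 and 2 give $\dim Z_t\le n-1\le\dim Z_s$, which proves assertion 3. They also give assertion 4, with

$$t_0=\inf\big(\{s:\mathcal H^{n-1}(Z_s)=0\}\cup\{T\}\big).\qquad\blacksquare$$

## 3. The linear equation: proof of Proposition 2

Write $D$ for the spatial derivative in $\mathbb R^{n+1}$. Let $\Omega=\mathbb R^{n+1}\times[0,T)$ and $\mathcal N=\{(x,t):x\in N_t\}$.

**Step 1. There is a smooth $f:\Omega\to\mathbb R$ with zero set $\mathcal N$ and $Df\neq0$ on $\mathcal N$.**

This is a standard construction. The set $\mathcal N$ is the image of a proper injective immersion that preserves $t$. So it is closed in $\Omega$, and locally, after a rotation of space, it is a smooth graph $x_{n+1}=\psi(x_1,\dots,x_n,t)$.

Cover $\Omega$ by connected open sets $U_\alpha$ in which $\mathcal N$ is either such a graph or empty. Put $f_\alpha=x_{n+1}-\psi$ in the first case and $f_\alpha=1$ in the second. By the fundamental theorem of calculus,

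$$\text{a smooth function vanishing on }\mathcal N\text{ is locally a smooth multiple of }f_\alpha.\tag{2}$$

Thus $f_\alpha=\theta_{\alpha\beta}f_\beta$ on overlaps, with $\theta_{\alpha\beta}$ smooth and nowhere zero. The signs of the $\theta_{\alpha\beta}$ are the transition functions of a two-sheeted covering of $\Omega$, which is trivial because $\Omega$ is simply connected. So after changing the signs of some $f_\alpha$, all $\theta_{\alpha\beta}$ are positive.

Let $f=\sum\varphi_\alpha f_\alpha$, where $\{\varphi_\alpha\}$ is a subordinate partition of unity. On each $U_\beta$ this is a positive smooth multiple of $f_\beta$, as required.

**Step 2. The function $u(p,t)=f(F(p,t),t)$ solves an equation of the form (1).**

Let $\nu$ be a local unit normal to $M_t$. By the chain rule,

$$u_t=f_t+\langle Df,\vec H\rangle,\qquad \Delta_{g_t}u=\operatorname{tr}D^2f-D^2f(\nu,\nu)+\langle Df,\vec H\rangle .$$

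Therefore

$$R:=u_t-\Delta_{g_t}u=f_t-\operatorname{tr}D^2f+D^2f(\nu,\nu).$$

The same formula holds for the flow $N_t$, on which $f$ vanishes and the unit normal is $Df/|Df|$. Hence

$$Q:=|Df|^2(f_t-\operatorname{tr}D^2f)+D^2f(Df,Df)$$

vanishes on $\mathcal N$. (This is the usual level set equation.) By (2), $Q=qf$ with $q$ smooth on $\Omega$.

Along $M_t$, write $Df=\nabla u+\lambda\nu$. Then

$$|Df|^2R-Q=|\nabla u|^2D^2f(\nu,\nu)-D^2f(\nabla u+2\lambda\nu,\nabla u).$$

The right side is $\langle B,\nabla u\rangle$ for a smooth tangent field $B$ that does not depend on the sign of $\nu$. Adding $Q+u^2R$ to both sides, and using $Q=qu$ along $M_t$, gives

$$(|Df|^2+u^2)\,R=\langle B,\nabla u\rangle+(q+uR)\,u .$$

The factor $|Df|^2+u^2$ is positive everywhere by Step 1. Dividing by it gives (1) with smooth $b$ and $c$. $\blacksquare$

## 4. Finite order of vanishing: proof of Proposition 3

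### The energy inequality

Let $Y$ be a manifold without boundary, with a fixed smooth positive measure $\mu$. Let $w(y,s)$ be smooth and compactly supported in $y$, locally uniformly in $s$. Let $a=a(y,s)$ be a smooth family of inner products on $T^*Y$, defined at least near the support of $w$. Put

$$Aw=\operatorname{div}_\mu(a\,dw),\qquad E=w_s-Aw,$$

so that $\int\phi\,Aw\,d\mu=-\int a(d\phi,dw)\,d\mu$ for smooth $\phi$. Define

$$I=\int w^2\,d\mu,\qquad J=\int a(dw,dw)\,d\mu .$$

Where $I>0$, define also

$$K=1+\frac JI,\qquad L=-\log I,\qquad \varepsilon=\frac1{I+J}\int\Big(|a_s(dw,dw)|+E^2\Big)d\mu,$$

where $a_s=\partial_sa$.

**Lemma 5.** *Where $I>0$, we have $K'\le\varepsilon K$ and $L'\le(2+\varepsilon)K$.*

*Proof.* Use the inner product of $L^2(\mu)$. The second inequality follows from

$$-I'=2J-2\langle w,E\rangle\le 2J+I+\|E\|^2\le(2+\varepsilon)(I+J).$$

For the first, let $z=Aw+(J/I)w$. Then $\langle z,w\rangle=0$, so

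$$\langle z,w_s\rangle=\langle z,z+E\rangle\ge-\tfrac14\|E\|^2.$$

Therefore

$$IK'=J'-\frac JI\,I'=\int a_s(dw,dw)\,d\mu-2\langle z,w_s\rangle\le\varepsilon(I+J).\qquad\blacksquare$$

### Two applications

Let $u$ be as in Proposition 3.

**Lemma 6.** *For every $t\in[0,T)$, $u(\cdot,t)\not\equiv0$.*

*Proof.* Otherwise there is a first time $t_1>0$ with $u(\cdot,t_1)\equiv0$. Apply Lemma 5 on $[0,t_1)$ with $Y=M$, $s=t$, $w=u$, $a=g_t^{-1}$, and $\mu$ the volume measure of $g_0$.

The operator $\Delta_{g_t}-A$ has first order and smooth coefficients. So $|E|\le C(|u|+|\nabla u|)$ on the compact set $M\times[0,t_1]$, and $\varepsilon$ is bounded. By Lemma 5, $K$ is bounded, and then $L$ is bounded above. This contradicts $I(t)\to0$ as $t\to t_1$. $\blacksquare$

**Lemma 7.** *If $t_1\in(0,T)$ and $p$ lies in the support of $u(\cdot,t_1)$, then $u(\cdot,t_1)$ is not flat at $p$.*

*Proof.* Suppose that it is flat at $p$. Constants $C$ below do not depend on the variable $s$.

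**Step 1. Coordinates.** Choose a $g_t$-orthonormal basis $e_i(t)$ of $T_pM$, smooth in $t$. Near $(p,t_1)$, use the normal coordinates $x\mapsto\exp_p^{g_t}(\sum x_ie_i(t))$, and let $a(x,t)$ be the matrix $(g^{ij})$. With Euclidean divergence and gradient, we have

$$u_t=\operatorname{div}(a\nabla u)+\tilde b\cdot\nabla u+cu,\qquad a(x,t)\,x=x.\tag{3}$$

The first identity is (1): the volume density and the time dependence of the coordinates only change the smooth first order coefficient. The second identity is the Gauss lemma.

Choose $r_0>0$ so that the coordinates are defined for $|x|<3r_0$ and $t$ near $t_1$. Let $v=\chi(x)u$, where $\chi$ is smooth, equals $1$ on $\{|x|\le r_0\}$, and is supported in $\{|x|<2r_0\}$. For large $s$, put

$$\tau=e^{-s},\qquad x=\sqrt\tau\,y,\qquad t=t_1-\tau,\qquad w(y,s)=v(x,t).$$

We use Lemma 5 with $Y=\mathbb R^n$, $d\mu=e^{-|y|^2/4}dy$, and the matrix $a(x,t)$ regarded as a function of $(y,s)$. We have

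$$w_s=\tau v_t-\tfrac12\,x\cdot\nabla v,\qquad Aw=\tau\operatorname{div}(a\nabla v)-\tfrac12\,(ax)\cdot\nabla v .$$

Since $ax=x$, the last terms cancel in $E$. Thus

$$E=\tau\big(v_t-\operatorname{div}(a\nabla v)\big),\qquad a_s=\tau\,\partial_ta-\tfrac12\,x\cdot\nabla a,\qquad \nabla_yw=\sqrt\tau\,\nabla v.\tag{4}$$

**Step 2. We have $I>0$ for large $s$, and**

$$L/s\to\infty,\qquad \tau L\to0\qquad\text{as }s\to\infty.\tag{5}$$

Let $0<\delta<r_0$. Since $p$ lies in the support of $u(\cdot,t_1)$, the set $\{|x|<\delta\}$ contains a ball on which $|v|$ is bounded away from zero for $t$ near $t_1$. So for small $\tau$,

$$I=\tau^{-n/2}\int v^2e^{-|x|^2/(4\tau)}\,dx\ge c_\delta\,e^{-\delta^2/(4\tau)},\qquad c_\delta>0 .$$

Hence $I>0$ for large $s$. As $\delta$ is arbitrary, $\limsup\tau L\le0$.

On the other hand, all $x$-derivatives of $u$ vanish at $(0,t_1)$. Differentiating (3), and inducting on the number of time derivatives, shows that all space-time derivatives vanish there. By Taylor's theorem, for every $k$,

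$$|w|\le C_k(|x|^2+\tau)^k=C_k\tau^k(1+|y|^2)^k .$$

So $I\le C'_ke^{-2ks}$ for every $k$, which means $L/s\to\infty$. In particular $L>0$ for large $s$, and (5) follows.

**Step 3. For large $s$,**

$$\varepsilon\le C\sqrt{\tau L}.\tag{6}$$

Let $r=4\sqrt{\tau L}$. By (5), we have $I\le\tau\le r<r_0$ for large $s$. Split the integral defining $\varepsilon$ at $|x|=r$.

Where $|x|\le r$, we have $v=u$. There (3) and (4) give

$$E^2\le C\tau\,(w^2+|\nabla_yw|^2),\qquad |a_s|\le Cr .$$

So this region contributes at most $Cr(I+J)$ to the integral.

Where $|x|>r$, the integrand is uniformly bounded, by (4). This region is $\{|y|^2>16L\}$, and its $\mu$-measure is at most

$$e^{-2L}\int e^{-|y|^2/8}\,dy=CI^2 .$$

Hence $\varepsilon\le C(r+I)\le 2Cr$, which is (6).

**Step 4. Bootstrap.** By (5) and (6), $\varepsilon\le\frac12$ for large $s$. Lemma 5 gives $K\le Ce^{s/2}$, and then $L\le Ce^{s/2}$.

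Putting this back into (6) gives $\varepsilon\le Ce^{-s/4}$, which is integrable. Now Lemma 5 shows that $K$ is bounded, and then that $L\le Cs$. This contradicts $L/s\to\infty$. $\blacksquare$

*Proof of Proposition 3.* Fix $t\in(0,T)$. The set of points at which $u(\cdot,t)$ is flat is closed. By Lemma 7 it equals the complement of the support of $u(\cdot,t)$, so it is also open. By Lemma 6 it is not all of $M$. Since $M$ is connected, it is empty. $\blacksquare$

## 5. Zero sets: proof of Lemma 4

**(a)** By compactness, it suffices to work near one zero of $h$, taken as the origin of a chart. Let $P$ be the lowest nonzero homogeneous term of the Taylor series of $h$, and let $k\ge1$ be its degree.

The nonempty open set $\{P\ne0\}$ contains a basis of $\mathbb R^n$. In the corresponding linear coordinates, $\partial_i^kh(0)\ne0$ for every $i$. So $\partial_i^kh\ne0$ for every $i$ throughout a small open cube $W$ about $0$, of side $\ell$. By Rolle's theorem, each line parallel to a coordinate axis meets $Z\cap W$ in at most $k$ points. This settles the case $n=1$.

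Since $\partial_1^kh\neq0$ on $W$, the set $Z\cap W$ is covered by the $k$ smooth hypersurfaces

$$\Sigma_j=\{x\in W:\ \partial_1^jh=0,\ \partial_1^{j+1}h\ne0\},\qquad 0\le j<k .$$

Let $\nu$ be a unit normal to $\Sigma_j$, and let $\pi_i$ be the projection that forgets $x_i$. The Jacobian of $\pi_i|_{\Sigma_j}$ is $|\nu_i|$, and $\sum_i|\nu_i|\ge1$. The area formula [Fe, §3.2] gives

$$\mathcal H^{n-1}(Z\cap\Sigma_j)\le\sum_i\int_{Z\cap\Sigma_j}|\nu_i|\,d\mathcal H^{n-1}=\sum_i\int_{\pi_i(W)}\#\big(Z\cap\Sigma_j\cap\pi_i^{-1}(\xi)\big)\,d\xi\le nk\,\ell^{n-1}.$$

Summing over $j$ proves (a).

**(b)** Suppose that $h(x)>0>h(x')$ for two points of one coordinate ball. For every small $\xi\perp x-x'$, the segment from $x+\xi$ to $x'+\xi$ contains a zero of $h$. So the orthogonal projection of $Z$ along $x-x'$ contains an $(n-1)$-dimensional disc, contradicting $\mathcal H^{n-1}(Z)=0$.

Thus the closures of $\{h>0\}$ and $\{h<0\}$ are disjoint. They cover the manifold because $Z$ has empty interior. By connectedness, one of them is empty. $\blacksquare$

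This completes the proof of Theorem 1.

## 6. Other ambient spaces

**Theorem 8.** *Theorem 1 remains true if $\mathbb R^{n+1}$ is replaced by any smooth Riemannian $(n+1)$-manifold $X$ without boundary.*

The manifold $X$ need not be complete or analytic, and the hypersurfaces may be one-sided.

*Proof.* Only Proposition 2 involves the ambient space. Step 2 of its proof holds as written, with $D$ the Levi-Civita connection of $X$. Step 1 can be carried out in charts, except that the two-sheeted covering of $X\times[0,T)$ may now be nontrivial.

This covering has the form $\hat X\times[0,T)$, where $\hat X\to X$ is a two-sheeted, possibly disconnected, Riemannian covering. On the sheet $U_\alpha\times\{\sigma\}$, where $\sigma=\pm1$, take the function $\sigma f_\alpha$. These functions are positive multiples of one another on overlaps. So they patch, as before, to a defining function $f$ for the preimage of $\mathcal N$.

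Let $\hat M$ be a component of the preimage in $\hat X$ of the closed hypersurface $M$. It is a closed connected finite cover of $M$. By homotopy lifting, $F$ lifts to a mean curvature flow $\hat F:\hat M\times[0,T)\to\hat X$. Then $u=f(\hat F,t)$ solves an equation of the form (1) on $\hat M$, and the zero set of $u(\cdot,t)$ is the full preimage of $Z_t$ under the finite covering $\hat M\to M_t$.

Passing to this preimage does not change whether a set is empty, is $\mathcal H^{n-1}$-null, or has finite $\mathcal H^{n-1}$-measure. So the argument of Section 2 applies. $\blacksquare$
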